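# A greedy proof that asymptotic average shadowing gives generic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwietniak, Łącka and Oprocha proved that if a compact dynamical system has the asymptotic average shadowing property, possibly only relative to a periodic decomposition, then every nonempty closed connected set of invariant measures is the set of limits of the empirical measures of one point. We give a short, self-contained proof. It concatenates orbit segments whose lengths are fixed in advance, choosing each segment so that its error has nonpositive inner product with the error accumulated so far. It uses no ergodic theorem and no ergodic decomposition.

## 1. Introduction

Let $(X,\rho)$ be a compact metric space of diameter at most $1$, and let $T\colon X\to X$ be continuous. Write $\mathcal M_T(X)$ for the set of $T$-invariant Borel probability measures, with the weak\* topology. For $x\in X$, let $\hat\omega(x)$ be the set of subsequential limits of the empirical measures
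$$m_N(x)=\frac1N\sum_{n<N}\delta_{T^nx}.$$
Sums over time start at $0$. The point $x$ is *generic* for $\mu$ if $\hat\omega(x)=\{\mu\}$.

A sequence $(z_n)$ in $X$ is an *asymptotic average pseudo-orbit* if $\sum_{n<N}\rho(Tz_n,z_{n+1})=o(N)$. A point $x$ *shadows it in average* if $\sum_{n<N}\rho(T^nx,z_n)=o(N)$. The system has the *asymptotic average shadowing property* (AASP) of Gu [9] if every such sequence is shadowed in average by some point.

The main theorem of Kwietniak, Łącka and Oprocha is the following.

**Theorem 1** ([10, Theorem 21]). *Suppose that $X=D_0\cup\dots\cup D_{r-1}$, where the $D_i$ are closed, $T(D_i)\subset D_{(i+1)\bmod r}$, and $(D_0,T^r)$ has the AASP. Then for every nonempty closed connected set $V\subset\mathcal M_T(X)$ there is $x\in D_0$ with $\hat\omega(x)=V$. In particular, every invariant measure has a generic point.*

In [10] the $D_i$ are also assumed to be closures of their interiors and to have nowhere dense pairwise intersections. We do not need these assumptions.

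### Previous results and proofs

The conclusion is due to Colebrook [5] for $x\mapsto bx \bmod 1$, and to Sigmund [12] for systems with the periodic specification property. Dong, Tian and Yuan [7] proved the case $r=1$ of Theorem 1 independently of [10], by a direct construction. Li and Xiao [11] extended that case to Polish spaces and a weaker form of shadowing. Can and Trilles [3] showed that the AASP is equivalent to Kamae's vague specification property.

The substance of Theorem 1 is the construction of a pseudo-orbit whose empirical measures have limit set $V$. The proof in [10] quotes this from Sigmund [13, Remark 1]. It then passes to a true orbit using a continuity theorem for the Besicovitch pseudometric.

The usual construction of such a sequence runs as follows. See [6, §21] for systems with specification, and [8, §5] for a recent account for one measure on the full shift.

1. Approximate each target measure by a rational convex combination of ergodic measures.
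2. Represent each ergodic measure by a long orbit segment, using Birkhoff's theorem.
3. Combine the segments in the right proportions into a block, and repeat the block.
4. Choose the numbers of repetitions inductively, so that each stage outweighs both the earlier stages and one block of the next stage.

The last step is needed because the ergodic theorem gives no bound on the lengths of the blocks. For the full shift there are also combinatorial constructions that use the finite alphabet; see Avigad [1].

### What is new

The contribution is a new proof. It replaces steps 1–3 by the fact that a function with integral zero is somewhere nonpositive. The orbit segments have lengths $r,2r,3r,\dots$ for every system and every $V$, so step 4 disappears too. No single segment has to approximate any measure, because the errors of different segments cancel.

The argument proves the following stronger statement, which I have not found in the literature.

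**Theorem 2.** *Let $(X,T)$ be as in Theorem 1. For every sequence $\lambda_0,\lambda_1,\ldots$ in $\mathcal M_T(X)$ there is $x\in D_0$ such that*
$$\frac1N\sum_{n<N}\Big(f(T^nx)-\int f\,d\lambda_n\Big)\longrightarrow0\qquad\text{for all }f\in C(X).\tag{1}$$

A constant sequence gives a generic point, and a slowly varying sequence gives Theorem 1.

The selection rule is the one behind Blackwell's approachability theorem [2] and kernel herding [4], applied here to orbit segments. Traversing $V$ by finer and finer chains is classical [6, 12].

Section 2 is the entire proof. It uses only that $C(X)$ is separable and that the Borel probability measures on $X$ form a weak\* compact Hausdorff space.

## 2. The proof

Fix a sequence $f_1,f_2,\ldots$ dense in the unit ball of the real space $C(X)$. For finite signed Borel measures $\alpha,\beta$, put
$$\langle\alpha,\beta\rangle=\sum_{i\ge1}2^{-i-2}\int f_i\,d\alpha\int f_i\,d\beta,\qquad \|\alpha\|=\langle\alpha,\alpha\rangle^{1/2}.$$
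Any two probability measures are at distance at most $1$. For probability measures $\alpha_N,\beta_N$, we have $\|\alpha_N-\beta_N\|\to0$ if and only if $\int f\,d(\alpha_N-\beta_N)\to0$ for every $f=f_i$, or equivalently for every $f\in C(X)$. In particular, the norm induces the weak\* topology on probability measures.

### Proof of Theorem 2

**Step 1: choose the segments.** Cut $\{0,1,2,\dots\}$ into consecutive intervals $I_1,I_2,\ldots$ with $|I_k|=rk$. The error made by filling $I_k$ with the orbit of $y\in X$ is
$$v_k(y)=\sum_{i<rk}\delta_{T^iy}-\sum_{n\in I_k}\lambda_n,\qquad\text{and}\qquad \|v_k(y)\|\le rk.$$

*For every finite signed measure $e$ there is $y\in X$ with $\langle e,v_k(y)\rangle\le0$.* Indeed, $\langle e,\beta\rangle=\int g\,d\beta$ for the continuous function $g=\sum_i2^{-i-2}(\int f_i\,de)f_i$. If $\mu$ is the average of the $\lambda_n$ over $n\in I_k$, then
$$\langle e,v_k(y)\rangle=\sum_{i<rk}g(T^iy)-rk\int g\,d\mu .$$
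Since $\mu$ is invariant, this function of $y$ has $\mu$-integral zero. So it is somewhere nonpositive.

Start with $e_0=0$. For $k=1,2,\ldots$, choose $y_k$ with $\langle e_{k-1},v_k(y_k)\rangle\le0$, and put $e_k=e_{k-1}+v_k(y_k)$. Then
$$\|e_k\|^2\le\|e_{k-1}\|^2+r^2k^2,\qquad\text{so}\qquad \|e_k\|\le rk^{3/2}.$$

**Step 2: concatenate them.** One of $y_k,Ty_k,\dots,T^{r-1}y_k$ lies in $D_0$; call it $y_k'$. Since $v_k(Ty)-v_k(y)=\delta_{T^{rk}y}-\delta_y$, we have $\|v_k(y'_k)-v_k(y_k)\|\le r$.

Define $(z_n)$ by filling each $I_k$ with $y'_k,Ty'_k,\dots,T^{rk-1}y'_k$. If $N\in I_{k+1}$, then $N\ge rk^2/2$, and $[0,N)$ consists of $I_1,\dots,I_k$ and at most $r(k+1)$ further times. Hence
$$\Big\|\sum_{n<N}(\delta_{z_n}-\lambda_n)\Big\|\le \|e_k\|+rk+r(k+1)=O(N^{3/4}).\tag{2}$$

**Step 3: shadow.** The points $z_{rn}$ lie in $D_0$, and $T^rz_{rn}=z_{r(n+1)}$ unless $n+1$ has the form $k(k+1)/2$. These exceptions have density zero. So the AASP of $(D_0,T^r)$ gives $x\in D_0$ with
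$$\sum_{n<M}\rho(T^{rn}x,z_{rn})=o(M).$$

The map $F(y)=\sum_{i<r}\delta_{T^iy}$ is bounded and uniformly continuous. Thus for each $\varepsilon>0$ there is $C$ such that $\|F(y)-F(y')\|\le\varepsilon+C\rho(y,y')$ for all $y,y'$. Each interval $[rn,rn+r)$ lies in a single $I_k$, so $F(z_{rn})=\sum_{i<r}\delta_{z_{rn+i}}$. Therefore
$$\Big\|\sum_{n<N}(\delta_{T^nx}-\delta_{z_n})\Big\|\le r+\sum_{n<\lfloor N/r\rfloor}\|F(T^{rn}x)-F(z_{rn})\|\le\varepsilon N+o(N).$$
As $\varepsilon$ is arbitrary, this and (2) give $\|\sum_{n<N}(\delta_{T^nx}-\lambda_n)\|=o(N)$, which is (1). ∎

### Proof of Theorem 1

Fix $\nu_0\in V$. For each integer $q\ge1$, the points reachable from $\nu_0$ by finitely many steps in $V$ of length less than $1/q$ form an open and closed subset of $V$, hence all of $V$. As $V$ is compact, some finite loop of such steps, based at $\nu_0$, passes within $1/q$ of every point of $V$. Concatenating these loops for $q=1,2,\ldots$ gives a sequence $(\nu_j)_{j\ge0}$ with limit set $V$ and $\|\nu_j-\nu_{j-1}\|\to0$.

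Put $\lambda_0=\nu_0$, and $\lambda_n=\nu_j$ for $2^j\le n<2^{j+1}$. Let $2^j\le N<2^{j+1}$, and write each $\lambda_n-\nu_j$ with $n<N$ as a telescoping sum. For $1\le i\le j$, the term $\nu_{i-1}-\nu_i$ occurs exactly when $n<2^i$. So
$$\Big\|\frac1N\sum_{n<N}\lambda_n-\nu_j\Big\|\le\sum_{i=1}^j2^{i-j}\|\nu_{i-1}-\nu_i\|.$$
The right side tends to $0$ as $j\to\infty$, because the step lengths tend to $0$ and the weights are geometric.

Take $x$ from Theorem 2. Then $\|m_N(x)-\nu_{\lfloor\log_2N\rfloor}\|\to0$. Hence $\hat\omega(x)$ is the limit set of $(\nu_j)$, which is $V$. ∎

## 3. Complements

Nothing in this section is needed for Theorems 1 and 2.

### 3.1. Arbitrary systems

Steps 1 and 2 use no shadowing. Taking $r=1$ and $\lambda_n=\mu$, we obtain in every compact system an asymptotic average pseudo-orbit such that any point shadowing it in average is generic for $\mu$. This is the form of the result announced in the abstract of [10]. By (2), the empirical measures of this pseudo-orbit are within $O(N^{-1/4})$ of $\mu$ in our norm, with an absolute constant.

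### 3.2. Polish spaces

Li and Xiao [11, Theorem 1.2] take $r=1$, a Polish space $X$ with a bounded metric, and a compact connected $V$. They assume only that each asymptotic average pseudo-orbit $(z_n)$ admits a point $x$ with
$$\min_\pi\sum_{n<N}\rho(T^{\pi(n)}x,z_n)=o(N),\tag{3}$$
where $\pi$ ranges over the permutations of $\{0,\dots,N-1\}$. The same proof gives their theorem.

Take as the $f_i$ the functions $f_{U,q}=\min\{1/q,\operatorname{dist}(\cdot,X\setminus U)\}$, where $q\ge1$ is an integer and $U$ is a finite union of sets from a countable base. Since $qf_{U,q}$ increases to $\mathbf 1_U$, the portmanteau theorem shows that the norm again induces the weak topology on probability measures.

Steps 1 and 2 are unchanged. The $f_i$ are $1$-Lipschitz, so $\|\delta_y-\delta_{y'}\|\le\rho(y,y')$. Hence the left side of (3) bounds $\|\sum_{n<N}(\delta_{T^nx}-\delta_{z_n})\|$, which replaces Step 3. The proof of Theorem 1 uses only the resulting norm estimate and the compactness and connectedness of $V$.

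### 3.3. Weak specification

The main application in [10] is to systems with weak specification. We include a direct proof that they have the AASP, so that this application is also self-contained.

The map $T$ has *weak specification* if for each $\varepsilon>0$ there is a nondecreasing function $M_\varepsilon\colon\mathbb N\to\mathbb N$ with $M_\varepsilon(L)=o(L)$ and the following property. Given finitely many points $w_i$ and intervals $[a_i,b_i]$ of nonnegative integers with $a_i-b_{i-1}\ge M_\varepsilon(b_i-a_i+1)$ for $i\ge2$, some point $u$ satisfies $\rho(T^nu,T^nw_i)\le\varepsilon$ for all $i$ and all $n\in[a_i,b_i]$. By compactness, the same then holds for infinitely many intervals.

**Proposition 3** ([10, Theorem 18]). *If $T$ is surjective and has weak specification, then it has the AASP.*

We use successive approximation as in [10, Lemma 17], but do not need the chain mixing used in that paper's proof.

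*Proof.* Let $(z_n)$ be an asymptotic average pseudo-orbit, and put $h_L(n)=\sum_{i<L}\rho(T^iz_n,z_{n+i})$. We have
$$\rho(T^iz_n,z_{n+i})\le\sum_{s=1}^i\rho\big(T^{i-s}(Tz_{n+s-1}),T^{i-s}z_{n+s}\big).$$
Uniform continuity, used as in Step 3, therefore gives $\sum_{n<N}h_L(n)=o(N)$ for each fixed $L$.

For $j\ge1$, choose $L_j$ with $G_j:=M_{2^{-j}}(L_j)\le2^{-j}L_j$. Then choose $N_1<N_2<\cdots$ such that $N_j\ge L_j$ and $\sum_{n<N}h_{L_j}(n)\le2^{-j}N$ for all $N\ge N_j$.

By surjectivity, each $z_a$ has the form $T^aw$. Starting from any $u_0$, weak specification thus gives points $u_1,u_2,\ldots$ with
$$\begin{aligned}
\rho(T^nu_j,T^nu_{j-1})&\le2^{-j}&&\text{for }n<N_j,\\
\rho(T^nu_j,T^{n-a}z_a)&\le2^{-j}&&\text{for }a+G_j\le n<a+L_j,
\end{aligned}$$
where $a$ runs through $N_j,\,N_j+L_j,\,N_j+2L_j,\ldots$.

Let $N\ge N_j$. At most $N/L_j$ of these values $a$ lie below $N$. So the gaps $[a,a+G_j)$, the tracing errors, and the distances $\rho(T^{n-a}z_a,z_n)$ each contribute at most $2^{-j}N$ in the estimate
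$$\sum_{N_j\le n<N}\rho(T^nu_j,z_n)\le3\cdot2^{-j}N.$$

The points $u_j$ converge to some $x$, and $\rho(T^nx,T^nu_j)\le2^{-j}$ for $n<N_{j+1}$. Thus the times in $[N_j,N_{j+1})$ contribute at most $4\cdot2^{-j}N$ to $\sum_{n<N}\rho(T^nx,z_n)$. For every $J$ this sum is therefore at most $N_J+8\cdot2^{-J}N$, so it is $o(N)$. ∎

Consequently, Theorems 1 and 2 apply whenever $T^r\colon D_0\to D_0$ is surjective and has weak specification.
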